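\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the sharp topological overlap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Norin recently proved that every continuous map from the $n$-dimensional simplex to $\R^d$ covers some point by at least a fraction $(d+1)!/(d+1)^{d+1}-o(1)$ of the $d$-dimensional faces. This constant is optimal even for affine maps. We give a short proof that uses Brouwer's fixed point theorem and needs no homology, cochains, or Morse theory. For $n\ge d^2$ it yields a point covered by at least
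\[
 \left(\frac{n+1-d^2}{d+1}\right)^{d+1}
\]
faces of dimension $d$, which also improves the known lower-order term.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $[n]=\{0,\ldots,n\}$, and let $\Delta^n\subset\R^{n+1}$ be the simplex of probability vectors on $[n]$, with vertices $\ee_0,\ldots,\ee_n$. A nonempty set $\sigma\subseteq[n]$ is a \emph{face} of dimension $|\sigma|-1$, and $\Delta(\sigma)$ consists of the points of $\Delta^n$ supported in $\sigma$. Given a continuous map $f:\Delta^n\to\R^d$, we say that $\sigma$ \emph{covers} $y\in\R^d$ if $y\in f(\Delta(\sigma))$. The \emph{overlap} $\ov(f)$ is the maximum over $y$ of the number of $d$-faces covering~$y$. The topological and affine overlap constants are
\[
 c_d^{\mathrm{top}}=\liminf_{n\to\infty}\ \min_{f\text{ continuous}}\frac{\ov(f)}{\binom{n+1}{d+1}},
 \qquad
 c_d^{\mathrm{aff}}=\liminf_{n\to\infty}\ \min_{f\text{ affine}}\frac{\ov(f)}{\binom{n+1}{d+1}}.
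\]
The second is the best constant in the first selection lemma for point sets in $\R^d$.

\subsubsection*{Previous work}

Positive lower bounds on $c_d^{\mathrm{aff}}$ go back to Boros and F\"uredi~\cite{BF} in the plane and to B\'ar\'any~\cite{Barany} in general. Gromov~\cite{Gromov} extended the theory to continuous maps and proved $c_d^{\mathrm{top}}\ge 2d/((d+1)(d+1)!)$. His method was simplified in the affine case by Karasev~\cite{Karasev}, presented in detail by Dotterrer, Kaufman, and Wagner~\cite{DKW}, and refined quantitatively in~\cite{MW,KMS}. In the other direction, Bukh, Matou\v{s}ek, and Nivasch~\cite[Theorem~1.3]{BMN} found, for fixed $d$ and all $n$, affine maps with
\begin{equation}\label{eq:upper}
 \ov(f)\le\left(\frac{n+1}{d+1}\right)^{d+1}+O(n^d),
\end{equation}
and conjectured that the leading term is optimal.

Norin~\cite{Norin} proved this conjecture for all continuous maps, crediting the discovery of the argument to GPT-6 Astra working under his direction. That proof encodes $f$ by mod-two intersection cochains and excludes small overlap by a homological filling theorem. The hypothesis of the filling theorem is checked by applying Morse theory to the density polynomial of a cocycle. We know of no other proof.

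\subsubsection*{Our results}

We give an elementary proof of Norin's theorem.

\begin{theorem}[Norin~\cite{Norin}]\label{thm:main}
If $d\ge1$, then
\[
 c_d^{\mathrm{top}}=c_d^{\mathrm{aff}}=\frac{(d+1)!}{(d+1)^{d+1}}.
\]
\end{theorem}

The lower bound comes in the following explicit form.

\begin{theorem}\label{thm:finite}
Let $d\ge1$ and $n\ge d^2$. For every continuous $f:\Delta^n\to\R^d$,
\[
 \ov(f)\ge\left(\frac{n+1-d^2}{d+1}\right)^{d+1}.
\]
\end{theorem}

This implies the finite bound of~\cite[Theorem~1.2]{Norin}, which has a constant $N_d\ge\binom{d+1}{2}d^2$ in place of $d^2$ and a further term $-N_d\binom nd$.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:finite}]
Divide by $\binom{n+1}{d+1}=(1+o(1))n^{d+1}/(d+1)!$ in Theorem~\ref{thm:finite} and in~\eqref{eq:upper}. We obtain
\[
 \frac{(d+1)!}{(d+1)^{d+1}}\le c_d^{\mathrm{top}}\le c_d^{\mathrm{aff}}\le\frac{(d+1)!}{(d+1)^{d+1}}.\qedhere
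\]
\end{proof}

\subsubsection*{Proof outline}

Fix $0<\alpha<1$. To every point $y$ of a cube containing the image of $f$ we assign a probability vector $g(y)\in\Delta^n$, continuously in $y$. We require that no face of dimension less than $d$ inside the support of $g(y)$ covers $y$, and we consider the single number
\[
 c=\inf_g\ \sup_y\sum_{\substack{\sigma\text{ a $d$-face}\\ \text{covering }y}}\ \prod_{i\in\sigma}g_i(y)^\alpha .
\]
Theorem~\ref{thm:finite} follows from three facts on letting $\alpha\to1$.
\begin{itemize}
\item After a perturbation of $f$ there is a nearly uniform choice of $g$, which shows that $c\le\ov(f)\,(n+1-d^2)^{-\alpha(d+1)}$.
\item Brouwer's theorem shows that $c>0$.
\item If $0<c<(d+1)^{-\alpha(d+1)}$, then one small explicit step improves a nearly optimal $g$ by a fixed amount, which is absurd. The step exists because the relevant critical points of the sum have $d+1$ directions of descent, whereas $y$ has only $d$ coordinates.
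\end{itemize}

Three ideas are taken from~\cite{Norin}: varying the weights of the vertices, discarding a bounded number of vertices near each $y$, and counting negative directions of a Hessian by a trace computation. In particular, our Lemma~\ref{lem:index} adapts the first half of~\cite[Lemma~5.3]{Norin}. The principle that a min-max over $d$-parameter families detects critical points of index at most $d$ is classical; see Lazer and Solimini~\cite{LS} and Fang and Ghoussoub~\cite{FG}. We prove the version we need directly.

The simplification has two sources. First, the min-max formulation replaces the intersection cochains and the filling theorem by one fixed point, and it replaces Morse theory by one Taylor expansion. Second, for $\alpha=1$ the trace computation gives only $d$ negative directions, and in~\cite{Norin} the borderline case is analysed using the cocycle condition. For $\alpha<1$ the missing direction appears automatically, for arbitrary weighted families of faces, so cocycles are not needed at all.

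\subsubsection*{Organization}

Section~\ref{sec:prelim} records two standard facts about matrices. Section~\ref{sec:admissible} contains the perturbation of $f$ and the application of Brouwer's theorem. In Section~\ref{sec:weights} we state the min-max bound and derive Theorem~\ref{thm:finite} from it, and in Section~\ref{sec:minmax} we prove it. For completeness, Appendix~\ref{app:upper} verifies~\eqref{eq:upper}.

\subsubsection*{AI disclosure}

This paper and its proof were produced by the AI system Claude, starting from the text of~\cite{Norin}. The proof has not been formalized.

\section{Preliminaries}\label{sec:prelim}

From now on $n\ge d\ge1$, and we abbreviate
\[
 r=d+1.
\]
We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. Eigenvalues are counted with multiplicity.

Beyond calculus and linear algebra, we use three textbook results. A continuous map from a closed cube to itself has a fixed point (Brouwer). A continuous function on a compact subset of Euclidean space is a uniform limit of polynomials (Weierstrass). Finally, a locally Lipschitz map from a subset of $\R^{m-1}$ to $\R^m$ has image of measure zero. The last of these gives our general position tool.

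\begin{lemma}\label{lem:generic}
Let $X\subseteq\R^k$, and let $A:X\to\R^{l\times m}$ and $b:X\to\R^l$ be Lipschitz. For almost every $\xi\in\R^m$, there is no $x\in X$ with $\rank A(x)>k$ and $A(x)\xi=b(x)$.
\end{lemma}

\begin{proof}
Fix one of the finitely many $(k+1)\times(k+1)$ minors of $A$. If it is nonzero at $x$ and $A(x)\xi=b(x)$, then Cramer's rule expresses $\xi$ as a locally Lipschitz function of $x$ and of the $m-k-1$ coordinates of $\xi$ outside the columns of the minor. These are $m-1$ variables in all, so such $\xi$ form a set of measure zero.
\end{proof}

For a real symmetric matrix $A$, let $A_+$ be the positive semidefinite matrix obtained by keeping the eigenvectors of $A$ and replacing each eigenvalue $\lambda$ by $\max\{\lambda,0\}$.

\begin{lemma}\label{lem:plus}
The map $A\mapsto A_+$ is Lipschitz.
\end{lemma}

\begin{proof}
Let $(x_i)$ and $(x'_j)$ be orthonormal eigenbases of $A$ and $A'$, with eigenvalues $\lambda_i$ and $\lambda'_j$. Then $x_i\cdot(A-A')x'_j=(\lambda_i-\lambda'_j)\,x_i\cdot x'_j$. Replacing $A,A'$ by $A_+,A'_+$ does not increase the absolute value of any of these numbers, and their squares sum to the squared Frobenius norm of the difference.
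\end{proof}

\section{Admissible maps and fixed points}\label{sec:admissible}

Given a continuous $f:\Delta^n\to\R^d$, let $Y\subset\R^d$ be a closed cube containing its image. A continuous map $g=(g_0,\ldots,g_n):Y\to\Delta^n$ is \emph{admissible} for $f$ if no $y\in Y$ is covered by a face $\tau\subseteq\supp g(y)$ with $|\tau|\le d$.

\subsection{A nearly uniform admissible map}

\begin{lemma}\label{lem:uniform}
Let $n\ge d^2$ and let $f_0:\Delta^n\to\R^d$ be continuous. There are a continuous $f:\Delta^n\to\R^d$ with $\ov(f)\le\ov(f_0)$ and a map $g$, admissible for $f$, with $g_i(y)\le1/(n+1-d^2)$ for all $i$ and~$y$.
\end{lemma}

\begin{proof}
If the images of some faces under $f_0$ have no common point, then by compactness this remains so for all maps uniformly close enough to $f_0$ (cf.~\cite[Lemma~10]{DKW}). Hence $\ov(f)\le\ov(f_0)$ for
\[
 f(x)=f_1(x)+\sum_{i\in[n]}x_i\xi_i,
\]
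where $f_1$ is a good enough polynomial approximation of $f_0$ and $\xi_0,\ldots,\xi_n\in\R^d$ are small enough.

Let $\Sigma=\{x\in\Delta^n:|\supp x|\le d\}$. Points $x^0,\ldots,x^d\in\Sigma$ have the same image under $f$ exactly when
\[
 \sum_{i\in[n]}(x^j_i-x^0_i)\,\xi_i=f_1(x^0)-f_1(x^j)\qquad(1\le j\le d).
\]
If the points are affinely independent, this linear system in $\xi=(\xi_0,\ldots,\xi_n)$ has rank $d^2$. On the other hand, $\Sigma^{d+1}$ is a finite union of convex polytopes of dimension $(d+1)(d-1)=d^2-1$. Applying Lemma~\ref{lem:generic} to each of them, we choose $\xi$ so that no $d+1$ affinely independent points of $\Sigma$ have the same image.

Every set $\Sigma\cap f^{-1}(y)$ now lies in the affine hull of at most $d$ of its points, so all but at most $d^2$ coordinates vanish on it. Therefore every $y$ belongs to at most $d^2$ of the nonempty compact sets
\[
 Z_i=f\bigl(\{x\in\Sigma:x_i\ge1/d\}\bigr)\qquad(i\in[n]).
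\]
Let $\varepsilon(y)$ be the $(d^2+1)$st smallest of the $n+1$ numbers $\dist(y,Z_i)$. This is a positive continuous function of $y$. Put
\[
 a_i(y)=\min\{\dist(y,Z_i),\varepsilon(y)\},\qquad g_i(y)=\frac{a_i(y)}{\sum_ja_j(y)}.
\]
At least $n+1-d^2$ of the $a_j(y)$ equal $\varepsilon(y)$, which gives the bound on $g_i(y)$. If $y=f(x)$ with $x\in\Delta(\tau)$ and $|\tau|\le d$, then $x_i\ge1/d$ for some $i\in\tau$. For this $i$ we have $y\in Z_i$ and $g_i(y)=0$. Thus $g$ is admissible.
\end{proof}

\subsection{One heavy face}

\begin{lemma}\label{lem:brouwer}
If $g$ is admissible for $f$, then some $y\in Y$ is covered by a $d$-face $\sigma$ such that $g_i(y)\ge1/(2n+2)$ for all $i\in\sigma$.
\end{lemma}

\begin{proof}
We use a labelling in the style of Sperner's lemma. Triangulate $Y$ so finely that each $g_i$ varies by at most $1/(2n+2)$ on each simplex. Send every vertex $z$ of the triangulation to some $\ee_i$ with $g_i(z)\ge1/(n+1)$, and extend affinely over the simplices to obtain $h:Y\to\Delta^n$.

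By Brouwer's theorem, $f(h(y))=y$ for some $y\in Y$. The face $\sigma=\supp h(y)$ covers $y$. Its elements are labels of vertices of a simplex containing $y$, so $|\sigma|\le d+1$ and $g_i(y)\ge1/(2n+2)$ for $i\in\sigma$. In particular $\sigma\subseteq\supp g(y)$, and admissibility forces $|\sigma|=d+1$.
\end{proof}

\section{Weighted counts and the overlap bound}\label{sec:weights}

Fix $0<\alpha<1$, and let $E$ be the set of $d$-faces of $\Delta^n$. For $w\in[0,1]^E$ and $\mu\in\Delta^n$, the \emph{weighted count} is
\[
 p(w,\mu)=\sum_{\sigma\in E}w_\sigma\prod_{i\in\sigma}\mu_i^\alpha .
\]
With $\alpha=1$ this would be the Lagrangian polynomial used in~\cite{Norin}, up to a constant factor. Taking $\alpha<1$ amounts to evaluating that polynomial on the unit sphere of $\ell_{1/\alpha}$, as is done in spectral hypergraph theory~\cite{KLM}. At the barycenter $b_\sigma$ of a $d$-face $\sigma$ we have
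\begin{equation}\label{eq:bary}
 p(w,b_\sigma)=w_\sigma\,r^{-\alpha r}.
\end{equation}
Given $f$, let $\chi(y)\in\{0,1\}^E$ be the indicator vector of the set of $d$-faces covering $y$.

\begin{theorem}\label{thm:minmax}
If $f:\Delta^n\to\R^d$ is continuous and $g$ is admissible for $f$, then
\[
 \sup_{y\in Y}\,p(\chi(y),g(y))\ge r^{-\alpha r}.
\]
\end{theorem}

We prove this in Section~\ref{sec:minmax}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:uniform}, we may assume that $f$ has an admissible map $g$ with all coordinates at most $1/(n+1-d^2)$. Theorem~\ref{thm:minmax} gives
\[
 r^{-\alpha r}\le\sup_{y\in Y}\,p(\chi(y),g(y))\le\ov(f)\,(n+1-d^2)^{-\alpha r}.
\]
This holds for every $\alpha\in(0,1)$. Let $\alpha\to1$.
\end{proof}

\section{The min-max bound}\label{sec:minmax}

\subsection{Critical points}

We move probability vectors by rescaling their coordinates. For $\mu\in\Delta^n$ and $v\in\R^{n+1}$, define $\mu^v\in\Delta^n$ by $\mu^v_i=\mu_ie^{v_i}/\sum_j\mu_je^{v_j}$. Note that $\supp\mu^v=\supp\mu$. Writing $v(\sigma)=\sum_{i\in\sigma}v_i$, we have
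\begin{equation}\label{eq:tilt}
 p(w,\mu^v)=\frac{\sum_{\sigma\in E}e^{\alpha v(\sigma)}\,w_\sigma\prod_{i\in\sigma}\mu_i^\alpha}{\bigl(\sum_i\mu_ie^{v_i}\bigr)^{\alpha r}}\le e^{2r\|v\|}\,p(w,\mu).
\end{equation}
This function is smooth in $v$, and its derivatives in $v$ of all orders are jointly continuous in $(w,\mu,v)$. Let $\ell=\ell(w,\mu)$ and $H=H(w,\mu)$ be its gradient and Hessian matrix at $v=0$. As $[0,1]^E\times\Delta^n$ is compact, $\ell$ and $H$ are bounded, and
\begin{equation}\label{eq:taylor}
 p(w,\mu^v)=p(w,\mu)+\ell\cdot v+\tfrac12\,v\cdot Hv+O(\|v\|^3)\qquad(\|v\|\le1).
\end{equation}
In this section all implied constants depend only on $n$, $d$, and $\alpha$.

Call the pair $(w,\mu)$ \emph{unstable} if $\ell\ne0$ or $H$ has at least $d+1$ negative eigenvalues.

\begin{lemma}\label{lem:index}
If $p(w,\mu)>0$ and $\mu$ is not the barycenter of a $d$-face, then $(w,\mu)$ is unstable.
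\end{lemma}

\begin{proof}
Suppose that $\ell=0$. Let $V=\supp\mu$ and $m=|V|$. The numbers $\pi_\sigma=w_\sigma\prod_{i\in\sigma}\mu_i^\alpha/p(w,\mu)$ form a probability distribution on the $d$-faces contained in $V$; in particular $m\ge r$. By~\eqref{eq:tilt},
\begin{equation}\label{eq:ratio}
 \frac{p(w,\mu^v)}{p(w,\mu)}=\frac{\sum_\sigma\pi_\sigma e^{\alpha v(\sigma)}}{\bigl(\sum_i\mu_ie^{v_i}\bigr)^{\alpha r}},
\end{equation}
so $\ell=0$ means that
\begin{equation}\label{eq:critical}
 \sum_{\sigma\ni i}\pi_\sigma=r\mu_i\qquad\text{for all }i.
\end{equation}
If $m=r$, this says that $\mu=b_V$, which is excluded. Hence $m>r$.

Regard $\R^V$ as a coordinate subspace of $\R^{n+1}$, give it the inner product $\langle u,v\rangle=r\sum_i\mu_iu_iv_i$, and consider on it the positive semidefinite form
\[
 B(v)=\sum_\sigma\pi_\sigma\,v(\sigma)^2 .
\]
We take traces and eigenvalues of $B$ with respect to $\langle\cdot,\cdot\rangle$. By~\eqref{eq:critical}, $B(\ee_i)=\langle\ee_i,\ee_i\rangle$ for $i\in V$, so $B$ has trace $m$. The all-ones vector $\one\in\R^V$ satisfies $B(\one)=r^2=r\langle\one,\one\rangle$, so the restriction of $B$ to $W=\one^\perp$ has trace $m-r>0$. Its $m-1$ eigenvalues are nonnegative, so at most $m-r-1$ of them exceed $1$, and at least $r$ do not. Thus $B(v)\le\langle v,v\rangle$ on an $r$-dimensional subspace $L\subseteq W$.

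For $v\in W$, \eqref{eq:critical} gives $\sum_\sigma\pi_\sigma v(\sigma)=r\sum_i\mu_iv_i=0$. To second order, the numerator and denominator on the right of~\eqref{eq:ratio} are therefore $1+\frac{\alpha^2}2B(v)$ and $1+\frac\alpha2\langle v,v\rangle$. It follows that
\[
 v\cdot Hv=\alpha\,p(w,\mu)\bigl(\alpha B(v)-\langle v,v\rangle\bigr)\qquad(v\in W).
\]
Since $\alpha<1$, the form $H$ is negative definite on $L$, and so has at least $r=d+1$ negative eigenvalues.
\end{proof}

\subsection{A descent step}

Next we decrease the weighted count along a $d$-parameter family of unstable pairs. It is essential that the gain does not depend on the family.

\begin{lemma}\label{lem:descent}
For every compact set $K$ of unstable pairs there is $\delta>0$ with the following property. For all continuous maps $w:Y\to[0,1]^E$ and $g:Y\to\Delta^n$ there is a continuous $v:Y\to\R^{n+1}$ such that $\|v\|\le1/(4r)$ everywhere and
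\[
 p\bigl(w(y),g(y)^{v(y)}\bigr)\le p(w(y),g(y))-\delta\qquad\text{whenever }(w(y),g(y))\in K.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the $(d+1)$st smallest eigenvalue of $H$, a continuous function of the pair. By compactness there is $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
 \|\ell\|^2\ge\kappa\quad\text{or}\quad\lambda\le-4\kappa\qquad\text{at every point of }K.
\end{equation}
Let $t\in(0,1)$ be a small number, to be chosen independently of the maps $w$ and $g$. Given these maps, we view $\ell$, $H$, and $\lambda$ as functions on $Y$ by evaluating them at $(w(y),g(y))$. Let $X=\{y\in Y:\lambda\le-4\kappa\}$, a compact set. We first find a continuous $u:Y\to\R^{n+1}$ satisfying
\begin{equation}\label{eq:u}
 \|u\|\le1\ \text{ with equality on }X,\qquad u\cdot Hu\le-2\kappa\|u\|^2,\qquad \ell\cdot u\ge-t^2 .
\end{equation}

Choose polynomial maps $\ell'$ and $H'$, with $H'$ symmetric, such that $\|\ell'-\ell\|<t^2$ and $\|H'-H\|<\kappa$ on $Y$. The matrix
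\[
 Q=(-H'-3\kappa I)_+
\]
is a Lipschitz function of $y$ by Lemma~\ref{lem:plus}. Its range is spanned by the eigenvectors of $H'$ with eigenvalue less than $-3\kappa$. Hence every vector in the range satisfies the second condition in~\eqref{eq:u}, and $\rank Q\ge d+1$ on $X$. Since $X\subseteq\R^d$, Lemma~\ref{lem:generic} with $A=Q$ and $b=-Q\ell'$ shows that $Q(\ell'+\xi)$ has no zero on $X$ for almost every $\xi\in\R^{n+1}$. Replace $\ell'$ by $\ell'+\xi$ for such a $\xi$, small enough to preserve $\|\ell'-\ell\|<t^2$. Then $\|Q\ell'\|\ge\rho$ on $X$ for some $\rho>0$, and we put
\[
 u=\frac{Q\ell'}{\max\{\|Q\ell'\|,\rho\}}.
\]
The first two conditions in~\eqref{eq:u} hold by construction. The third holds because $Q$ is positive semidefinite, so that $\ell'\cdot u\ge0$.

Now let
\[
 v=-tu-t^2\ell .
\]
Then $\|v\|=O(t)$, so $\|v\|\le1/(4r)$ for small $t$. By~\eqref{eq:taylor} and~\eqref{eq:u}, at every point of $Y$,
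\begin{align*}
 p(w,g^v)-p(w,g)&=-t\,\ell\cdot u-t^2\|\ell\|^2+\tfrac12t^2\,u\cdot Hu+O(t^3)\\
 &\le-t^2\bigl(\|\ell\|^2+\kappa\|u\|^2\bigr)+O(t^3).
\end{align*}
If $(w(y),g(y))\in K$, then $\|\ell\|^2+\kappa\|u\|^2\ge\kappa$ by~\eqref{eq:kappa}. The implied constants depend only on $n,d,\alpha$. We may therefore fix $t$ in terms of $n,d,\alpha,\kappa$ so that the lemma holds with $\delta=\kappa t^2/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minmax}}

Suppose that the theorem fails for $f$, and let
\[
 c=\inf_{g\text{ admissible}}\ \sup_{y\in Y}\,p(\chi(y),g(y)).
\]
Then $c<r^{-\alpha r}$, while Lemma~\ref{lem:brouwer} gives $c\ge(2n+2)^{-\alpha r}>0$. Fix $c'$ with $c<c'<r^{-\alpha r}$. For $w\in[0,1]^E$ let $\lfloor w\rfloor$ be obtained by rounding each coordinate down, and put
\[
 K=\bigl\{(w,\mu)\in[0,1]^E\times\Delta^n:\ p(\lfloor w\rfloor,\mu)\ge c/2,\ \ p(w,\mu)\le c'\bigr\}.
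\]
Rounding down is upper semicontinuous, so $K$ is compact.

Every $(w,\mu)\in K$ is unstable by Lemma~\ref{lem:index}. Indeed, $p(w,\mu)\ge c/2>0$. If $\mu$ were the barycenter of a $d$-face $\sigma$, then by~\eqref{eq:bary} the first inequality defining $K$ would force $w_\sigma=1$, and the second would read $r^{-\alpha r}\le c'$, which is false. Let $\delta$ be given by Lemma~\ref{lem:descent}, decreased if necessary so that $c+\delta\le c'$.

Choose an admissible $g$ with $p(\chi(y),g(y))<c+\delta/2$ for all $y\in Y$. For $k\ge1$ define a continuous map $w^k:Y\to[0,1]^E$ by
\[
 w^k_\sigma(y)=\max\bigl\{0,\ 1-k\dist\bigl(y,f(\Delta(\sigma))\bigr)\bigr\}.
\]
Then $\lfloor w^k\rfloor=\chi$, and $w^k$ decreases pointwise to $\chi$. The relatively open sets $\{y\in Y:p(w^k(y),g(y))<c+\delta/2\}$ increase with $k$ and cover $Y$, so one of them equals $Y$. Let $w=w^k$ for such a $k$.

Apply Lemma~\ref{lem:descent} to $w$ and $g$, and put $g'(y)=g(y)^{v(y)}$. The map $g'$ is continuous and $\supp g'(y)=\supp g(y)$, so $g'$ is admissible. Let $y\in Y$. If $p(\chi(y),g(y))\ge c/2$, then $(w(y),g(y))\in K$, and hence
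\[
 p(\chi(y),g'(y))\le p(w(y),g'(y))\le p(w(y),g(y))-\delta<c-\delta/2 .
\]
Otherwise~\eqref{eq:tilt} and $\|v(y)\|\le1/(4r)$ give $p(\chi(y),g'(y))\le\sqrt e\,c/2$. Therefore
\[
 \sup_{y\in Y}\,p(\chi(y),g'(y))\le\max\{c-\delta/2,\ \sqrt e\,c/2\}<c,
\]
contrary to the definition of $c$.\qed

\section{Concluding remarks}\label{sec:remarks}

\subsubsection*{Other targets.}

Theorem~\ref{thm:minmax} remains true for maps $f:\Delta^n\to Y$ into any compact $d$-dimensional polyhedron $Y$. In Lemma~\ref{lem:brouwer} one takes a fixed point $x$ of $h\circ f:\Delta^n\to\Delta^n$ and puts $y=f(x)$, and in Lemma~\ref{lem:descent} one applies Lemma~\ref{lem:generic} to each simplex of $Y$. Our proof of Lemma~\ref{lem:uniform}, however, uses the linear structure of $\R^d$, and we have not pursued its analogue for manifolds.

\subsubsection*{Lower-order terms.}

The bounds in Theorem~\ref{thm:finite} and~\eqref{eq:upper} differ by $O(n^d)$. The number of edges of the balanced complete $(d+1)$-partite hypergraph is a natural candidate for a better lower bound. It is valid for $d=1$, as one sees by taking a median of the images of the vertices.

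\begin{question}
Does every continuous $f:\Delta^n\to\R^d$ satisfy $\ov(f)\ge\prod_{j=0}^{d}\bigl\lfloor\frac{n+1+j}{d+1}\bigr\rfloor$?
\end{question}

\appendix

\section{The upper bound}\label{app:upper}

We verify~\eqref{eq:upper} for every $d\ge1$. The argument is a variant of the one in~\cite{BMN}, with the points placed on a stretched moment curve (cf.~\cite{BLN}).

Fix $T>r^2$ and let $f$ be the affine map with $f(\ee_i)=(T^i,T^{2i},\ldots,T^{di})$. These points lie on the moment curve, so they are in general position. Let $y=(y_1,\ldots,y_d)$ be in the image of $f$, put $y_0=1$, and for $1\le j\le d$ let $m_j$ be an integer nearest to $\log_T(y_j/y_{j-1})$.

Suppose that a $d$-face $\sigma$ covers $y$. Then there is $\mu\in\Delta(\sigma)$ with $y_j=\sum_{i\in\sigma}\mu_iT^{ij}$ for $0\le j\le d$. Let $M_j$ be the largest term of this sum, attained at $i=i_j$. We have $M_j\le y_j\le rM_j$, and maximality gives $T^{i_{j-1}}M_{j-1}\le M_j\le T^{i_j}M_{j-1}$ for $j\ge1$. Hence
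\[
 T^{i_{j-1}}/r\le y_j/y_{j-1}\le r\,T^{i_j}.
\]
As $r<T^{1/2}$, it follows that $i_{j-1}\le m_j\le i_j$.

At most $d\binom nd$ of the $d$-faces contain one of $m_1,\ldots,m_d$. Any other $d$-face covering $y$ satisfies $i_0<m_1<i_1<\cdots<m_d<i_d$, so it has exactly one element in each of $d+1$ disjoint intervals of $[n]$ determined by $y$. By the inequality of arithmetic and geometric means,
\[
 \ov(f)\le\left(\frac{n+1}{d+1}\right)^{d+1}+d\binom nd .
\]

\begin{thebibliography}{99}

\bibitem{Barany} I.~B\'ar\'any, A generalization of Carath\'eodory's theorem, \emph{Discrete Math.} 40 (1982), 141--152.

\bibitem{BF} E.~Boros and Z.~F\"uredi, The number of triangles covering the center of an $n$-set, \emph{Geom. Dedicata} 17 (1984), 69--77.

\bibitem{BLN} B.~Bukh, P.-S.~Loh, and G.~Nivasch, Classifying unavoidable Tverberg partitions, \emph{J. Comput. Geom.} 8 (2017), 174--205.

\bibitem{BMN} B.~Bukh, J.~Matou\v{s}ek, and G.~Nivasch, Stabbing simplices by points and flats, \emph{Discrete Comput. Geom.} 43 (2010), 321--338. arXiv:0804.4464.

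\bibitem{DKW} D.~Dotterrer, T.~Kaufman, and U.~Wagner, On expansion and topological overlap, \emph{Geom. Dedicata} 195 (2018), 307--317. arXiv:1506.04558.

\bibitem{FG} G.~Fang and N.~Ghoussoub, Morse-type information on Palais--Smale sequences obtained by min-max principles, \emph{Comm. Pure Appl. Math.} 47 (1994), 1595--1653.

\bibitem{Gromov} M.~Gromov, Singularities, expanders and topology of maps. Part~2: From combinatorics to topology via algebraic isoperimetry, \emph{Geom. Funct. Anal.} 20 (2010), 416--526.

\bibitem{Karasev} R.~Karasev, A simpler proof of the Boros--F\"uredi--B\'ar\'any--Pach--Gromov theorem, \emph{Discrete Comput. Geom.} 47 (2012), 492--495. arXiv:1012.5890.

\bibitem{KLM} P.~Keevash, J.~Lenz, and D.~Mubayi, Spectral extremal problems for hypergraphs, \emph{SIAM J. Discrete Math.} 28 (2014), 1838--1854.

\bibitem{KMS} D.~Kr\'al', L.~Mach, and J.-S.~Sereni, A new lower bound based on Gromov's method of selecting heavily covered points, \emph{Discrete Comput. Geom.} 48 (2012), 487--498.

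\bibitem{LS} A.~C.~Lazer and S.~Solimini, Nontrivial solutions of operator equations and Morse indices of critical points of min-max type, \emph{Nonlinear Anal.} 12 (1988), 761--775.

\bibitem{MW} J.~Matou\v{s}ek and U.~Wagner, On Gromov's method of selecting heavily covered points, \emph{Discrete Comput. Geom.} 52 (2014), 1--33.

\bibitem{Norin} S.~Norin, Sharp topological overlap in every dimension, arXiv preprint, November 2026.

\end{thebibliography}

\end{document}
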